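\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}

\title{Mach Reflection of a KP Soliton and the Four-Fold Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The oblique reflection of a solitary wave at a vertical wall is treated as an initial value problem for the Kadomtsev--Petviashvili (KP) equation. We obtain an exact formula for the solution along the wall, and prove that the amplification there is less than four at every angle of incidence and at every time. We then derive a large-time formula that joins the two branches of Miles's law, with an error bound uniform across the critical angle. At that angle the amplification is $4-2t^{-1/2}+O(t^{-1})$, so four is the exact supremum, and the crest acquires a logarithmic phase shift. At a given large time the highest wave occurs slightly below the critical angle, where the amplification falls short of four by about $(\ln t)/2t$.
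\end{abstract}

\section{Introduction}

A solitary wave that meets a wall at a small angle can rise far above the doubled height given by linear superposition. Miles \cite{Miles} explained this by a resonance among the incident wave, the reflected wave and a stem at the wall. His asymptotic theory has two branches, Mach reflection and regular reflection, which meet at a critical angle where the amplification is four-fold.

This value has been hard to observe. Melville \cite{Melville} and Tanaka \cite{Tanaka} found much lower waves. Yeh, Li and Kodama \cite{YLK} corrected the interaction parameter for finite angles and compared the data with the O-type and $(3142)$-type solitons of the KP equation \cite{CK}. A large discrepancy remained near the critical angle, and they left open whether the four-fold wave is realized. Further experiments and higher-order corrections followed \cite{LYK,KY,Leduque}, and simulations of the Euler equations have reached $3.91$ \cite{YK}.

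The soliton solutions contain the reflected wave from the outset, whereas in a tank that wave has to be generated. The corresponding initial value problem has a V-shape initial wave. It has been studied numerically \cite{KOT,KK} and by modulation theory \cite{RHB}, and the spectral stability of the resonant Y-soliton is treated in \cite{Miz}. At the critical angle, Kodama, Oikawa and Tsuji \cite{KOT} observed a very slow growth of the amplitude and an apparently logarithmic phase shift, for which they found no exact description.

In this paper we solve the initial value problem along the wall (Theorem~\ref{t1}). We show that the four-fold amplification is never reached, even in a transient (Theorem~\ref{t2}), and we find how fast it is approached (Theorems~\ref{t3} and~\ref{t4}). Our starting point is the path integral of Quastel and Rodriguez \cite{QR}. They evaluated it for exact solitons by a Darboux transformation, and we apply such a transformation to each arm of the V.

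\section{The KP equation with a V-shape initial wave}

We write the KP equation as
\begin{equation}\label{KP}
(4u_t+6uu_x+u_{xxx})_x+3u_{yy}=0,\qquad u=2(\ln\tau)_{xx}.
\end{equation}
In the variables $(X,Y,T)$ of \cite{YLK}, let the incident soliton have amplitude $A_0$ and angle $\psi_0$. We scale its amplitude to $2$ by setting $(x,y,t)=(\kappa X,\kappa^2Y,\kappa^3T)$ with $\kappa=\sqrt{A_0/2}$. Replacing the wall $y=0$ by a mirror image gives the initial wave
\begin{equation}\label{data}
u_0=2\sech^2(x-2k|y|),\qquad k=\frac{\tan\psi_0}{\sqrt{2A_0}}>0 .
\end{equation}
The amplification at the wall, and Miles's prediction for its limit, are
\[
\alpha(k,t)=\frac12\sup_{x\in\mathbb R}u(x,0,t),\qquad
\alpha_M(k)=\begin{cases}(1+k)^2,&k\le1,\\ 4/(1+\sqrt{1-k^{-2}}),&k\ge1.\end{cases}
\]

\subsection{Solution of the initial value problem}

For $t>0$ define the Airy transform
\[
\hat f(z)=\int\omega_z(r)f(r)\,dr,\qquad \omega_z(r)=(3t)^{-1/3}{\rm Ai}\big((3t)^{-1/3}(z-r)\big).
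\]
It is the Fourier multiplier $e^{-t\partial^3}$. It is therefore unitary on $L^2$, commutes with translations, and acts on Schwartz functions and tempered distributions. We also use the inversion formula $f=\int\hat f(z)\omega_z\,dz$ when $\hat f$ vanishes near $-\infty$ and grows at most exponentially; such an $f$ decays faster than any exponential as $r\to-\infty$. We have
\begin{equation}\label{laplace}
\int e^{\nu z}\omega_z(r)\,dz=e^{\nu r+\nu^3t}\quad(\nu>0),\qquad
\int e^{\nu r}\omega_z(r)\,dr=e^{\nu z-\nu^3t}\quad(\nu<0).
\end{equation}
Since $|e^{(1+i\xi)^3t}|=e^{t-3\xi^2t}$, Plancherel's theorem gives the weighted $L^2$ estimates (cf.\ Kato \cite{Kato})
\begin{equation}\label{kato}
\|e^{-r}f\|\le e^t\|e^{-z}\hat f\|,\qquad \|e^{-r}\omega_z\|^2=(24\pi t)^{-1/2}e^{2t-2z}.
\end{equation}

Let $\mathcal A_1>\mathcal A_2>\cdots$ be the stationary Airy line ensemble \cite{PS}. The random curves $r_i(s)=x-(3t)^{1/3}\mathcal A_i((3t)^{-2/3}s)$ form a determinantal process with kernel $-G$, where
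\begin{equation}\label{G}
G(r,s;r',s')=\int e^{(s-s')(z-x)/3t}\,(1_{s>s'}-1_{z>x})\,\omega_z(r)\omega_z(r')\,dz .
\end{equation}
For a function $f$ on the plane put
\[
\tau[f](x,y,t)=\mathbb E\,e^{\I[f]},\qquad \I[f]=\sum_i\int f\Big(r_i(s)+\frac{s^2}{3t},\,y+s\Big)ds .
\]
We use two results stated in \cite[Sect.~1.1]{QR}, where the field is $-u$ and the time is $3t$.
\begin{itemize}
\item[(a)] For real $f\in C_c^\infty(\mathbb R^2)$, the function $2(\ln\tau[f])_{xx}$ is the standard global $L^2$ solution of \eqref{KP} with initial value $f$.
\item[(b)] If $f$ is the initial value of a line-soliton solution with a totally nonnegative coefficient matrix, then $\tau[f]$ is its Wronskian $\tau$-function, divided by the dominant term as $x\to+\infty$.
\end{itemize}
The wave \eqref{data} has a corner and infinite arms. We approximate it by
\[
u_n=2\rho(x/n,y/n)\sech^2\big(x-2k\sqrt{y^2+n^{-2}}\big),
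\]
where $\rho\in C_c^\infty$ is nonnegative and equals $1$ near the origin. Throughout, ``the solution'' means the limit given by the following lemma.

\begin{lemma}\label{l1}
Let $\tau=\tau[u_0]$. The solutions with data $u_n$ converge pointwise and locally boundedly to $u=2(\ln\tau)_{xx}$. In the sense of distributions, $u$ solves \eqref{KP} and tends to $u_0$ as $t\to0$. It is smooth in $x$ and continuous in $k$. As $x\to+\infty$, $\tau\to1$ and $u\to0$.
\end{lemma}

\begin{proof}
Put $u_\pm=2\sech^2(x\mp2ky)$. The functions $u_0,u_n$ and their $x$-derivatives are bounded by multiples of $u_++u_-$. The profiles $\frac12N(N+1)u_\pm$ are regular $N$-solitons. By (b) and the Cauchy--Schwarz inequality, $\tau[C(u_++u_-)]$ is, for each $C>0$, bounded on bounded sets of $(x,y,t,k)$ and tends to $1$ as $x\to+\infty$. This gives the last assertion. It also lets us differentiate in $x$ under the expectation, and pass to any limit in which the sums $\I$ converge in mean.

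The density of the points $r_i(s)$ is $\int_x^\infty\omega_z^2\,dz$. By \eqref{kato}, a bound $|f|\le e^{-2x}F(y)$ thus implies
\[
\mathbb E\,\I[|f|]\le Ct^{-1/2}e^{2t-2x}\int e^{-2s^2/3t}F(y+s)\,ds .
\]
With $F=Ce^{C|y|}$, dominated convergence gives the limit in $n$ and the continuity in $k$. The weak form of \eqref{KP} passes to the limit. If $\pm y>0$, then $u_0-u_\pm$ vanishes near that value of $y$, and the bound for this difference tends to zero with $t$. Hence $\tau-\tau[u_\pm]\to0$. Thus $\tau\to1+e^{-2x+4k|y|}$ locally boundedly for $y\ne0$, and since $\tau\ge1$ the initial condition follows.
\end{proof}

\subsection{The $\tau$-function on the wall}

From now on $y=0$. We take $k\ne1$ in the derivations. The final estimates are uniform near $k=1$ and extend to it by Lemma~\ref{l1}. Put
\[
\lambda=k-1,\quad\beta=k+1,\quad c_\nu=e^{\nu x-\nu^3t},\quad
E=\frac{c_\lambda}{c_\beta}=e^{-2x+(2+6k^2)t},\quad\sigma(r)=\frac1{1+e^{2r}},
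\]
\[
D=\partial_r-k-\tanh r,\qquad [f,g]=\int Df\,Dg\,dr .
\]
Then $D^*D=-\partial_r^2+U$ with $U=\beta^2-4k\sigma$, and the kernel of $D$ is spanned by $\phi=e^{\lambda r}+e^{\beta r}$.

Let $\X_x$ be the space of $\chi\in H^1(\mathbb R)$ with $\hat\chi=0$ for $z\le x$. Its elements are
\[
\chi=\int_x^\infty n(z)b_z\,dz,\qquad n=(\partial_z+\beta)\hat\chi\in L^2(x,\infty),\qquad b_z=\int_z^\infty e^{-\beta(z'-z)}\omega_{z'}\,dz',
\]
and they satisfy
\[
[\chi,\chi]=\langle n,(1-M)n\rangle,\qquad M(z,z')=4k\int\sigma\,b_zb_{z'}\,dr .
\]
The kernel $M$ is of finite-temperature Airy type \cite{ACQ}. It is trace class on $L^2(x,\infty)$, since $\|e^{-r}b_z\|\le e^{t-z}$ by \eqref{kato}. The operator $1-M$ is positive and invertible, since $\phi\notin H^1$.

For $\nu=\lambda,\beta$ define
\[
g_\nu=e^{\nu r}-c_\nu\int_x^\infty\big(e^{\nu(z-x)}-e^{-\beta(z-x)}\big)\omega_z\,dz,\qquad \eta_0=g_\lambda+g_\beta .
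\]
If $\nu>0$, then $\hat g_\nu$ equals $c_\nu e^{\nu(z-x)}$ for $z<x$ and $c_\nu e^{-\beta(z-x)}$ for $z>x$. If $\nu<0$, then $g_\nu\in e^{\nu r}+\X_x$. In both cases \eqref{laplace} gives $\int(g_\nu'\chi'+\beta^2g_\nu\chi)\,dr=0$ for $\chi\in\X_x$. With $\ell(z)=4k\int\sigma\eta_0b_z\,dr$ we may therefore set
\begin{equation}\label{JO}
J=\det(1-M)_{L^2(x,\infty)},\qquad
\Omega=\min_{\eta\in\eta_0+\X_x}[\eta,\eta]=[\eta_0,\eta_0]-\langle\ell,(1-M)^{-1}\ell\rangle .
\end{equation}
Both are positive, because no multiple of $\phi$ lies in $\eta_0+\X_x$. After the substitution $r\to r+x$ they depend on $x$ only through $c_\nu$ and $\sigma(r+x)$, so they are smooth in $x$.

\begin{theorem}\label{t1}
For $k\ne1$, $t>0$ and all real $x$,
\begin{equation}\label{exact}
\tau(x,0,t)=\frac{J\,\Omega}{2\beta c_\beta^2}.
\end{equation}
\end{theorem}

We first compute the derivatives of the two factors. Let $n_J=(1-M)^{-1}M(\cdot,x)$ and $\chi_J=b_x+\int_x^\infty n_Jb_z\,dz$. The transform of $D^*D\chi_J$ vanishes for $z>x$, and $\hat\chi_J(x+)=1$. The endpoint derivative of a Fredholm determinant is
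\begin{equation}\label{Jp}
(\ln J)'=n_J(x)=\hat\chi_J'(x+)+\beta .
\end{equation}
The number $n_J(x)$ is also the maximum over $n$ of $4k\int\sigma\,(b_x+\int_x^\infty nb_z\,dz)^2dr-\|n\|^2$. Increasing $x$ amounts to replacing $\sigma$ by a smaller translate. Hence
\begin{equation}\label{Jconc}
(\ln J)''\le0 .
\end{equation}

Let $\eta$ be the minimizer in \eqref{JO} and $\Phi=\Phi_x=\phi-\eta$. Then $\Phi$ minimizes $[\Phi,\Phi]$ among functions whose transform is continuous, vanishes for $z\le x$, and differs from $e^{\lambda z-\lambda^3t}+e^{\beta z-\beta^3t}$ by an element of $H^1(x,\infty)$. These classes shrink as $x$ grows, so for $h>0$
\[
\Omega(x+h)-\Omega(x)=\langle n,(1-M)n\rangle,\qquad n=(\partial_z+\beta)(\hat\Phi_{x+h}-\hat\Phi_x).
\]
On $(x,x+h)$ we have $n=-\hat\Phi'(x+)+o(1)$. On $(x+h,\infty)$ we have $(1-M)n=0$, so $n$ has norm $O(h)$ there. Thus
\begin{equation}\label{Op}
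\Omega'=\hat\Phi'(x+)^2 .
\end{equation}

\subsection{Derivation of the wall formula}

We prove Theorem~\ref{t1} in four steps. The curves $r_i(s)$ see the potential
\[
v(r,s)=2\sech^2(r-\gamma(s)),\qquad\gamma(s)=2k|s|-s^2/3t .
\]
Put $\cL_0=\partial_s-\partial_r^2-(r-x)/3t$ and $\cL=\cL_0-v$. The Airy transform turns $\cL_0$ into $\partial_s-(z-x)/3t$, so $G$ is a Green's function of $\cL_0$.

\paragraph{Step 1: a linear problem.}
The operator $\cB=\sqrt v\,G\sqrt v$ is compact on $L^2(\mathbb R^2)$. Indeed, after a Fourier transform in $s$, $G$ is the multiplier $(i\xi-(z-x)/3t)^{-1}$, which is locally integrable and vanishes at infinity. Since $v\le8e^{2\gamma-2r}$, \eqref{kato} shows that $\iint v\omega_z^2\,dr\,ds$ is locally bounded in $z$. Hence $\sqrt v\,|G|^{1/2}$ is a norm limit of Hilbert--Schmidt operators.

Let $v_n,\cB_n$ correspond to $u_n$. Expanding the exponential and using the correlation functions gives the Fredholm series $\tau[u_n]=e^{\mathbb E\I[u_n]}\det_2(1-\cB_n)$. By \eqref{G}, $\partial_xG=\omega_x\otimes\omega_x$, apart from a conjugation that leaves the series unchanged. Hence
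\[
\partial_x\ln\tau[u_n]=-\langle\sqrt{v_n}\,\omega_x,(1-\cB_n)^{-1}\sqrt{v_n}\,\omega_x\rangle .
\]
Since $v_n/v\to1$ boundedly, $\cB_n\to\cB$ in norm. The same formula will therefore hold for $\tau$ once $1-\cB$ is shown to be injective.

To prove injectivity and evaluate the formula together, take $\epsilon\in\{0,1\}$ and any solution of
\[
\Psi=\epsilon\omega_x+\varphi,\qquad\varphi=G(v\Psi),\qquad\sqrt v\,\Psi\in L^2(\mathbb R^2).
\]
Then $\cL\Psi=0$, and $s\mapsto\varphi(s)\in L^2(\mathbb R)$ is bounded and continuous. For $|z-x|>1$ this follows from the Cauchy--Schwarz inequality in $s'$, and for $|z-x|\le1$ from $|\widehat{v\Psi}(z,s)|\le Ce^{\gamma(s)}\|\sqrt v\,\Psi(s)\|$. The last bound and \eqref{G} also give
\begin{equation}\label{jump}
\hat\varphi(x+,0)-\hat\varphi(x-,0)=-\iint\omega_xv\Psi\,dr\,ds .
\end{equation}

\paragraph{Step 2: the arm $s<0$.}
Let $D_s^\pm=\partial_r+\frac12\gamma'\pm\tanh(r-\gamma)$. For $s\ne0$ we have $\gamma''=-2/3t$, and differentiation gives the Darboux relations
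\[
\cL D_s^-=D_s^-\cL_0,\qquad\cL_0D_s^+=D_s^+\cL,\qquad D_s^+D_s^-=(\partial_r+\tfrac12\gamma')^2-1 .
\]
At $s=0-$ these operators are $D^-_0=D$ and $D_0^+=\partial_r-\lambda-2\sigma$.

For $s\le0$, $w=D_s^+\Psi$ solves $\cL_0w=0$, so $\hat w(s)=e^{s(z-x)/3t}\hat w(0)$. As a tempered distribution, $w(s)$ grows at most linearly when $s\to-\infty$. This forces $\hat w(0)$ to be supported in $[x,\infty)$. Let $\hat\chi$ be the solution of $(\partial_z-\lambda)(\partial_z-\beta)\hat\chi=\hat w(0)$ supported there.

The difference $m=(\partial_z-\beta)\hat\chi-\hat\Psi(0)$ satisfies $(\partial_z-\lambda)m=-2\widehat{\sigma\Psi}(0)\in L^2$, so it is continuous. Since $\hat\Psi=\epsilon\delta_x+\hat\varphi$, we obtain
\begin{equation}\label{bc}
\hat\chi(x+)=\epsilon,\qquad\hat\chi'(x+)-\beta\epsilon=\hat\varphi(x+,0)-\hat\varphi(x-,0).
\end{equation}
Moreover, on $(x,\infty)$ the function $\hat\chi$ equals $C_1e^{\lambda z-\lambda^3t}+C_2e^{\beta z-\beta^3t}$ plus an $H^1$ function.

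Define $\chi(s)$ by $\hat\chi(s)=e^{s(z-x)/3t}\hat\chi$. Then $D_s^+D_s^-\chi(s)=w(s)$, so
\[
D_s^-\chi(s)-\Psi(s)=C(s)\,e^{-\gamma'r/2}\sech(r-\gamma).
\]
The left side is annihilated by $\cL$, so $C(s)$ obeys a homogeneous linear equation of first order. For very negative $s$ the left side is in $L^2$, while the factor multiplying $C(s)$ is not. Therefore $C\equiv0$ and $\Psi(0)=D\chi$.

If $k>1$, the condition $D\chi-\epsilon\omega_x\in L^2$ requires $C_1=C_2$, because $De^{\beta r}=-De^{\lambda r}=2\sigma e^{\beta r}\notin L^2$. If $k<1$, we may choose $C_1=C_2$. In both cases
\begin{equation}\label{class}
\chi\in\epsilon\chi_J+C_2\Phi+\X_x .
\end{equation}

\paragraph{Step 3: the arm $s>0$.}
Let $\hat f$ be smooth, zero in a neighbourhood of $(-\infty,x]$, and equal to a multiple of $e^{\lambda z-\lambda^3t}+e^{\beta z-\beta^3t}$ for large $z$. Define $f(s)$ for $s\le0$ in the same way as $\chi(s)$. We claim that $D_s^-f(s)$ is a Schwartz function of $r$, depending smoothly on $s$.

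If $\rho$ is a smooth step from $0$ to $1$ and $\nu$ is real, then
\[
\int\rho(z)e^{\nu z}\omega_z\,dz-\rho(r)e^{\nu r+\nu^3t}
=\frac{e^{t\partial^3}-e^{t\nu^3}}{\partial-\nu}\,(\rho'e^{\nu r}),
\]
and the right side is a Schwartz function, smooth in $\nu$. Apply this with $\nu=\lambda+s/3t$ and $\nu=\beta+s/3t$. The two resulting exponentials in $f(s)$ have ratio $e^{2(r-\gamma(s))}$, so $D_s^-$ annihilates their sum. This proves the claim.

Since $v$ is even in $s$, the function $D^-_{-s}f(-s)$ solves the adjoint equation for $s>0$. Its pairing with $\Psi(s)$ is therefore constant. It tends to zero in the Schwartz topology as $s\to\infty$, because $\hat f$ vanishes near $x$. Hence $[\chi,f]=0$.

\paragraph{Step 4: matching.}
Taking $\hat f\in C_c^\infty(x,\infty)$ shows that the $\X_x$ component in \eqref{class} vanishes. Next take $f$ with $f-\Phi\in\X_x$, so that $[\Phi,f]=\Omega$. The transforms of $D^*D\Phi$ and $D^*D\chi_J$ vanish on $(x,\infty)$. Green's formula on that interval, applied to $\hat\chi_J$ and $\hat f-\hat\Phi$, gives $[\chi_J,f]=-\hat\Phi'(x+)$. Thus $C_2=\epsilon\,\hat\Phi'(x+)/\Omega$.

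If $\epsilon=0$, then $\chi=0$ and $\Psi(s)=0$ for $s\le0$. For $s>0$, $D_s^+\Psi$ solves $\cL_0w=0$ with zero initial value, so it vanishes. The first-order equation of Step 2 then gives $\Psi=0$. Hence $1-\cB$ is injective.

If $\epsilon=1$, the right side of \eqref{jump} is now known to be $\partial_x\ln\tau$. By \eqref{bc}, \eqref{Jp} and \eqref{Op},
\[
\partial_x\ln\tau=(\ln J)'+(\ln\Omega)'-2\beta .
\]
As $x\to+\infty$ we have $\|Dg_\lambda\|=O(1+c_\lambda)=o(c_\beta)$, and \eqref{kato} gives $J\to1$ and $\Omega/(2\beta c_\beta^2)\to1$. Since also $\tau\to1$, formula \eqref{exact} follows. \qed

\section{The amplification at the wall}

\subsection{The four-fold bound}

\begin{theorem}\label{t2}
For all $k>0$, $t>0$ and real $x$,
\begin{equation}\label{bound}
\tfrac12u(x,0,t)\le4-\max\Big\{\tfrac14\min(3,E),\ \tfrac1{16}\min(1,|k-1|)\Big\}.
\end{equation}
In particular $\alpha(k,t)<4$.
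\end{theorem}

\begin{proof}
Since $\Omega$ is a minimum, a family of trial functions bounds $\Omega''$ from above. Write the minimizer as $\eta=f+g$ with $g=g_\beta$. Then $e^{\lambda h}f(\cdot-h)+e^{\beta h}g(\cdot-h)$ is admissible at $x+h$, and it is optimal at $h=0$. Its energy is computed from
\begin{equation}\label{shift}
[f_1(\cdot-h),f_2(\cdot-h)]=[f_1,f_2]+\int\big(U(r+h)-U(r)\big)f_1f_2\,dr .
\end{equation}
This is an integration by parts, whose boundary terms vanish because $\lambda>-1$. Here $U'=8k\sigma(1-\sigma)$ and $U''=2(2\sigma-1)U'$. Put $|f|_*^2=\int U'f^2dr$ and $d=\Omega'/\Omega-2k$. Comparing first and second derivatives at $h=0$ gives
\begin{gather}
d\,\Omega=-2\Omega+4[\eta,g]+|\eta|_*^2=2\Omega-4[\eta,f]+|\eta|_*^2,\label{first}\\
(\partial_x-2\lambda)(\partial_x-2\beta)\Omega\le-q\Omega,\label{second}
\end{gather}
where $q$ is defined by
\[
q\Omega=8[f,g]-\int\big\{U''(f+g)^2+4U'(g^2-f^2)\big\}dr .
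\]
Let $\Delta=4-\frac12u(x,0,t)$. By \eqref{exact}, \eqref{Jconc} and \eqref{second},
\begin{equation}\label{Delta}
\Delta\ge d^2+q .
\end{equation}

We now bound $q$ from below. Since $-g''+\beta^2g=2\beta c_\beta\omega_x$, we have $[f,g]=2\beta c_\lambda c_\beta-4k\int\sigma fg\,dr$. Using $e^{-2r}=\sigma/(1-\sigma)$ and completing the square in $f$, we find
\begin{equation}\label{square}
q\Omega=16(\beta c_\lambda c_\beta-P)+2\int(3-2\sigma)\,U'\,(f-e^{-2r}g)^2dr,\qquad P=k\|e^{-r}g\|^2 .
\end{equation}
The only negative term involves the explicit function $g$. As $\hat g=c_\beta e^{-\beta|z-x|}$, \eqref{kato} yields
\[
P\le\frac{e^{-6k^2t}}{k+2}\,\beta c_\lambda c_\beta\le\tfrac12\beta c_\lambda c_\beta .
\]
Hence $q\Omega\ge8\beta c_\lambda c_\beta+2|f-e^{-2r}g|_*^2$. Since $|(1+e^{-2r})g|_*^2=8P$, it follows that
\begin{equation}\label{qb}
|\eta|_*^2\le q\Omega,\qquad16P\le q\Omega .
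\end{equation}

Put $\mu=c_\beta\sqrt{2\beta/\Omega}$, so that $q\ge4E\mu^2$. We have $[g,g]\le2\beta c_\beta^2$, so \eqref{first} and \eqref{qb} give $d\le-2+4\mu+q$. With $d^2\ge-d-\frac14$, \eqref{Delta} becomes
\begin{equation}\label{key}
\Delta\ge\tfrac74-4\mu,\qquad\Delta\ge4E\mu^2 .
\end{equation}
Separating the cases $\mu\le\frac14$ and $\mu>\frac14$ gives $\Delta\ge\frac14\min(3,E)$. Since $u\to0$ as $x\to+\infty$, this proves $\alpha<4$.

For the other term in \eqref{bound} we may assume $\Delta\le\frac14$. Then $\mu\ge\frac38$ and $d\le\frac12$, and \eqref{first} gives $[\eta,f]\ge\frac38\Omega$. Let $f_0$ minimize the energy in $g_\lambda+\X_x$. As $[\eta,f]=[\eta,f_0]$, we get $[f_0,f_0]\ge\frac9{64}\Omega$.

If $k>1$, then $[f_0,f_0]\le\|g_\lambda'\|^2+\beta^2\|g_\lambda\|^2=2k^2c_\lambda^2/\lambda$. So $E\mu\ge\frac38\sqrt{1-k^{-2}}$, and \eqref{key} gives $\Delta\ge\frac9{16}\sqrt{1-k^{-2}}$, which suffices.

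If $k<1$, then $e^{\lambda h}f_0(\cdot-h)$ stays in $g_\lambda+\X_x=e^{\lambda r}+\X_x$ for $h>0$. Minimality and \eqref{shift} give
\[
|f_0|_*^2\ge2(1-k)[f_0,f_0]\ge\tfrac9{32}(1-k)\Omega .
\]
Write $\eta=f_0+g+\chi$ with $\chi\in\X_x$. Since $\|D\chi\|^2-\|D^*\chi\|^2=|\chi|_*^2/k$,
\[
|\chi|_*^2\le[\chi,\chi]=-[g,\chi]=4k\int\sigma g\chi\,dr\le\sqrt{2P}\,|\chi|_* .
\]
Also $|g|_*^2\le8P$. By \eqref{qb}, $|f_0|_*^2\le(1+2^{-1/2}+8^{-1/2})^2q\Omega\le\frac92q\Omega$. Hence $\Delta\ge q\ge(1-k)/16$.
\end{proof}

\subsection{Development of the wave near the critical angle}

The leading wave on the wall is described by the elementary function
\begin{equation}\label{taustar}
\tau_*=1+2E+\frac{k^2}{k^2-1}E^2+\frac{\pi k}{(k+1)\sin\pi k}\,e^{-2\beta x+2\beta^3t}.
\end{equation}
Its first three terms are those of the O-type soliton, and the last is the exponential of the Mach stem. The two singular coefficients have opposite signs, so $\tau_*$ is not the $\tau$-function of a regular soliton solution. Their poles cancel at $k=1$, where $\tau_*=1+2E+(x+\frac12)E^2$.

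\begin{theorem}\label{t3}
Uniformly for $\frac35\le k\le\frac75$ and large $t$,
\begin{equation}\label{front}
u(x,0,t)=2(\ln\tau_*)_{xx}+O(e^{t-x})\qquad(x\ge2t),
\end{equation}
and
\begin{equation}\label{uniform}
\alpha(k,t)=\frac{\Big(2-\dfrac{k-1}{e^{8(k-1)t}-1}\Big)^2}{1+\sqrt{\dfrac{1-k^{-2}}{1-e^{-8(k-1)t}}}}+O(t^{-3/2}\ln t),
\end{equation}
the expressions at $k=1$ being taken as limits.
\end{theorem}

\begin{proof}
Put $\Omega_*=2\beta c_\beta^2\tau_*$ and $\zeta=\eta_0-e^{\lambda r}$. Then
\begin{equation}\label{rem}
\Omega=\Omega_*-4k\int\sigma\,(\zeta^2+2\zeta e^{\lambda r})\,dr-\langle\ell,(1-M)^{-1}\ell\rangle .
\end{equation}
For $\lambda>0$ this follows from \eqref{JO}, Parseval's identity and $\int\sigma e^{2\lambda r}dr=\pi/(2\sin\pi\lambda)$. For $\lambda<0$ it follows from $[e^{\lambda r},e^{\lambda r}]=2\pi k/\sin\pi k$ together with
\[
8k\int e^{\lambda r}\zeta\,dr=4\beta c_\lambda c_\beta+\frac{4k^2}\lambda c_\lambda^2,\qquad
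\|\zeta'\|^2+\beta^2\|\zeta\|^2=2\beta c_\beta^2-\frac{2k^2}\lambda c_\lambda^2 .
\]

Let $x\ge2t$ and $N=1+c_\lambda^2+c_\beta^2$. By \eqref{kato}, $\|e^{-r}\zeta\|\le Ce^{t-x}\sqrt N$, and $M$ has trace norm $O(e^{2t-2x})$. As $\|\sigma e^{kr}\|\le C$, also $\|\ell\|\le Ce^{t-x}\sqrt N$. Thus $\ln J=O(e^{t-x})$ and $\Omega-\Omega_*=O(e^{t-x}N)$. These bounds persist when $x$ is shifted by a complex $h$ with $|h|\le\frac12$, because $|\sigma(r+h)|\le C\sigma(r)$. By Cauchy's inequalities they hold for the $x$-derivatives too.

Now write $\tau_*=1+2E+BE^2$, where
\[
B=\frac{k^2}{k^2-1}\big(1-e^{-2\lambda L}\big)=\frac{2k^2}\beta\int_0^Le^{-2\lambda s}ds,\qquad
L=x-\lambda^2t+\frac1{2\lambda}\ln\frac{k\sin\pi\lambda}{\pi\lambda}.
\]
The last term of $L$ is bounded, so $L\ge t$ for large $t$. The two ends of the integral give $B\ge c(1+c_\lambda^{-2})$ with $c>0$, so $\Omega_*\ge cN$. Since $\Omega_*'=(2kc_\lambda+2\beta c_\beta)^2$, the derivatives of $\Omega_*$ are $O(N)$. This proves \eqref{front}.

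To find the maximum, put
\[
p=\frac{B'}{2B}=\frac\lambda{e^{2\lambda L}-1},\qquad\varepsilon=B^{-1/2}=\frac{\sqrt{\beta(p+\lambda)}}k,\qquad e^\theta=E\sqrt B .
\]
Then $p=\max(-\lambda,0)+O(1/L)$, so $p\le\frac12$ and $\varepsilon\le1$ for large $t$. From $p'=-\lambda^2/(2\sinh^2\lambda L)$ and $\varepsilon'=-p\varepsilon$ we get
\begin{equation}\label{slow}
|p'|+|\varepsilon'|+|\varepsilon''|\le CL^{-3/2}e^{-|\lambda|L/2}.
\end{equation}
Since $\tau_*=2e^\theta(\cosh\theta+\varepsilon)$ and $\theta'=p-2$,
\begin{equation}\label{profile}
\tfrac12u=(2-p)^2\,\frac{1+\varepsilon\cosh\theta}{(\cosh\theta+\varepsilon)^2}+O(t^{-3/2})\qquad(x\ge2t).
\end{equation}

At $x=2t$ we have $E\ge e^{4t/25}$, so $\theta$ has a unique zero $x_c>2t$. It satisfies
\begin{equation}\label{crest}
x_c=(1+3k^2)t+\tfrac14\ln B .
\end{equation}
As $0\le\ln B\le2|\lambda|L+\ln L+C$, it follows that $L=4t+O(|\lambda|t+\ln t+|\theta|)$ for $x\ge2t$. The main term of \eqref{profile} and its derivatives in $p$ and $\varepsilon$ are $O(e^{-|\theta|})$. By \eqref{slow} we may thus freeze $p$ and $\varepsilon$ at $L=4t$, at a cost $O(t^{-3/2}\ln t)$. The frozen profile decreases with $|\theta|$. Its maximum $(2-p)^2/(1+\varepsilon)$ is the main term of \eqref{uniform}.

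It remains to exclude a higher wave in $x\le2t$. Since $q\ge0$, \eqref{second} says that $F=\mu^{-2}$ satisfies $F''+4F'\le0$. So $F$ is a positive concave function of $e^{-4x}\in(0,\infty)$, and is therefore nondecreasing in that variable. For $x\le2t$ we get $\mu(x)\le\mu(2t)=O(e^{-2t/25})$, and \eqref{key} gives $\frac12u\le\frac94+o(1)$. The main term of \eqref{uniform} is $\alpha_M(k)+O(t^{-1/2})$, and $\alpha_M>2.35$ in our range of $k$. The maximum is thus at the front.
\end{proof}

\subsection{The critical angle and the optimal angle}

For fixed $k\ne1$, \eqref{uniform} tends to Miles's value on either branch, but the transient lasts for a time of order $|k-1|^{-1}$. This determines the greatest amplification available at a given time.

\begin{theorem}\label{t4}
As $t\to\infty$,
\begin{equation}\label{crit}
\alpha(1,t)=4-\frac2{\sqrt t}+\frac1{2t}+O(t^{-3/2}\ln t),
\end{equation}
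and for $k=1$ the highest point on the wall is at $x=4t+\frac14\ln(4t)+o(1)$. Over all angles,
\begin{equation}\label{best}
\sup_{k>0}\alpha(k,t)=4-\frac{\ln(4t\ln t)+2+o(1)}{2t}.
\end{equation}
Any $k$ that attains this supremum to within $o(1/t)$ satisfies $1-k=(\ln(4t\ln t)+o(1))/8t$.
\end{theorem}

\begin{proof}
At $k=1$ and $L=4t$ we have $p=1/8t$ and $\varepsilon=1/(2\sqrt t)$, which gives \eqref{crit}. By \eqref{profile} the highest point has $\theta=o(1)$, and \eqref{crest} with $B=x+\frac12$ locates it.

For \eqref{best}, Theorem~\ref{t2} excludes $|k-1|\ge\frac25$. In the remaining range, $4-(2-p)^2/(1+\varepsilon)$ is comparable to $p+\varepsilon$ and equals $4(p+\varepsilon)+O((p+\varepsilon)^2)$. For $k\ge1$ we have $\varepsilon\ge ct^{-1/2}$. For $k<1$ put $s=4(1-k)t$, so that
\[
p=\frac s{4t(1-e^{-2s})},\qquad\varepsilon^2=\frac{\beta s}{4k^2t(e^{2s}-1)} .
\]
A deficit $4-\alpha=O(t^{-1}\ln t)$ requires $s=O(\ln t)$ and $e^{-2s}=O(t^{-1}\ln^2t)$. For such deficits
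\[
t(4-\alpha)=s+\sqrt{8st}\,e^{-s}+o(1)=s+\sqrt{\frac{2s}{\ln t}}\;e^{s_0-s}+o(1),\qquad s_0=\tfrac12\ln(4t\ln t).
\]
The minimum is $s_0+1+o(1)$, and it is approached only for $s=s_0+o(1)$.
\end{proof}

Formula \eqref{crit} and the crest position account for the slow growth and the logarithmic shift observed in \cite{KOT}.

\section{Comparison with the laboratory data}

Table~1 of \cite{YLK} contains two runs near the critical angle. Their farthest station, $X=71.1$, is identified there with $T=41.05$. Substituting $t=(A_0/2)^{3/2}T$ into the main term of \eqref{uniform} gives the last column below. The measured and soliton values are quoted from \cite{YLK}.

\begin{center}
\begin{tabular}{ccccccc}
\hline
$A_0$&$k$&$t$&measured&soliton solution&$\alpha_M$&formula \eqref{uniform}\\
\hline
0.161&1.017&0.94&2.24&3.38&3.38&2.30\\
0.212&0.887&1.42&2.33&2.43&3.56&2.57\\
\hline
\end{tabular}
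\end{center}

These times are too short for our error estimate to apply, so the table is only an illustration. In the first run the formula removes most of the discrepancy, with no adjustable parameter and no dissipation. In the second it is somewhat less accurate than the $(3142)$-type solution. In both runs $8|k-1|t$ is at most about one, so the transient terms of \eqref{uniform} have not yet decayed at the end of the tank.

\section{Summary and Conclusions}

The KP initial value problem for the reflection of a soliton was solved along the wall, where the $\tau$-function is a product of a Fredholm determinant and a minimum energy. The minimum principle shows that the amplification stays below four for all angles and times, and \eqref{crit} shows that this constant cannot be lowered. To come within $\delta$ of it takes a time asymptotic to $4/\delta^2$ at the critical angle. At the best angle, which lies on the side of Mach reflection, the time is asymptotic to $\ln(1/\delta)/2\delta$.

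The slow approach to the four-fold wave is therefore already present in the inviscid KP model. Our results concern the wave height on the wall within that model. They do not describe the field away from the wall, or the effects of viscosity and of higher-order nonlinearity.

\end{document}
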